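\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=28mm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Colorings with no rainbow Fano plane]{Triple systems with the most colorings avoiding a rainbow Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r\geq2$ and all sufficiently large $n$, we determine the $n$-vertex $3$-uniform hypergraph with the most $r$-edge-colorings in which no Fano plane is rainbow. It is unique: it is the complete hypergraph if $r\leq10$, and the balanced complete bipartite hypergraph $B_n$ if $r\geq11$.

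Contiero, Hoppen, Lefmann and Odermann had proved that $B_n$ is optimal when $r$ is sufficiently large. Our result gives the exact threshold in their theorem and also solves the problem below the threshold.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Fano plane} $F$ is the $3$-uniform hypergraph, or \emph{$3$-graph}, on seven vertices in which every pair of vertices lies in exactly one edge. For a $3$-graph $H$ and an integer $r\geq2$, call a coloring $E(H)\to[r]$ \emph{admissible} if no copy of $F$ in $H$ is rainbow, that is, receives seven distinct colors. We write $\rho_r(H)$ for the number of admissible colorings of $H$, and $\rho_r(n)$ for the maximum of $\rho_r(H)$ over all $3$-graphs on $n$ vertices. The rainbow Erd\H{o}s--Rothschild problem for the Fano plane asks for $\rho_r(n)$ and for the $3$-graphs that attain it.

A $3$-graph is \emph{bipartite} if its vertices can be split into two classes so that every edge meets both. The largest bipartite $3$-graph on $n$ vertices, denoted by $B_n$, has classes of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ and has
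\[
b(n)=\frac{n-2}{2}\left\lfloor\frac{n^2}{4}\right\rfloor=\left(\frac34+o(1)\right)\binom n3
\]
edges. Since $F$ is not bipartite, $B_n$ is $F$-free. De Caen and F\"uredi~\cite{dCF} proved that no $F$-free $3$-graph has asymptotically more edges. F\"uredi and Simonovits~\cite{FS} and Keevash and Sudakov~\cite{KS} showed that $B_n$ is the unique largest $F$-free $3$-graph for large $n$, and Bellmann and Reiher~\cite{BR} did so for all $n\geq8$. Every coloring of $B_n$ is admissible, so
\begin{equation}\label{eq:lower}
\rho_r(n)\geq\rho_r(B_n)=r^{b(n)}.
\end{equation}
Contiero, Hoppen, Lefmann and Odermann proved that this bound is tight when there are enough colors.

\begin{theorem}[\cite{CHLO}]\label{thm:CHLO}
There is $r_0$ such that, for every $r\geq r_0$ and all sufficiently large $n$, we have $\rho_r(n)=\rho_r(B_n)$.
\end{theorem}

A second construction competes with $B_n$. The complete $3$-graph $K_n^{(3)}$ may be colored freely with six of the colors, so $\rho_r(n)\geq6^{\binom n3}$ for $r\geq6$. As $10^3<6^4<11^3$, for large $n$ this beats~\eqref{eq:lower} precisely when $r\leq10$. Thus $r_0\geq 11$, and Theorem~\ref{thm:CHLO} leaves two questions open: what is the least possible $r_0$, and which $3$-graphs are optimal below it?

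For small cliques in graphs the corresponding thresholds are known. Hoppen, Lefmann and Odermann~\cite{HLO} showed that the Tur\'an graph has the most colorings with no rainbow $K_k$ once $r$ is large. The sharp condition is $r\geq4$ for $K_3$, by Balogh and Li~\cite{BL}, and $r\geq12$ for $K_4$, by H\`an, Hoppen, M\"uller and Schmidt~\cite{HHMS}. For the Fano plane we know of no improvement on Theorem~\ref{thm:CHLO}. We answer both questions.

\begin{theorem}\label{thm:main}
For every integer $r\geq2$ and all sufficiently large $n$ the following hold.
\begin{itemize}
\item[(a)] If $r\geq11$, then $\rho_r(n)=r^{b(n)}$, and the maximum is attained only by $B_n$.
\item[(b)] If $r\leq10$, then the maximum is attained only by $K_n^{(3)}$. For $7\leq r\leq10$,
\[
\rho_r(n)=\left(\binom r6+o(1)\right)6^{\binom n3}.
\]
\end{itemize}
\end{theorem}

In particular, for $7\leq r\leq10$ almost all admissible colorings of $K_n^{(3)}$ use only six colors. For $r\leq6$ every coloring is admissible and the theorem is trivial.

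We first prove an approximate result and then make it exact. Two $3$-graphs on the same vertex set are \emph{$t$-close} if they differ in at most $t$ triples.

\begin{theorem}\label{thm:stab}
For every $r\geq7$ and $\delta>0$ there are $\sigma>0$ and $n_0$ such that every $3$-graph $H$ on $n\geq n_0$ vertices satisfies the following.
\begin{itemize}
\item[(a)] If $r\geq11$ and $\rho_r(H)\geq\ee^{-\sigma n^3}r^{b(n)}$, then $H$ is $\delta n^3$-close to a copy of $B_n$.
\item[(b)] If $r\leq10$, then for all but at most $\ee^{-\sigma n^3}6^{\binom n3}$ admissible colorings of $H$ there is a set $C$ of six colors such that at least $\binom n3-\delta n^3$ edges receive a color from $C$.
\end{itemize}
\end{theorem}

The strategy for Theorem~\ref{thm:stab} is taken from~\cite{HHMS}, which builds on~\cite{BL}. Containers replace colorings by assignments of color lists. The product of the list sizes is then bounded by repeatedly deleting a few vertices whose incident lists must be short on average, because otherwise a rainbow copy could be colored greedily. In our setting the deleted sets have four vertices, and a second deletion process runs inside their links. The eight-vertex configuration that this produces is the one used by de Caen and F\"uredi~\cite{dCF}, and the second process is a weighted form of the multigraph bound that they take from F\"uredi and K\"undgen~\cite{FK}. The main new ingredient is Lemma~\ref{lem:eight}, which finds a rainbow Fano plane in this configuration. It leads to a single inequality, Theorem~\ref{thm:cost}, that is asymptotically tight for both constructions. The passage to the exact result follows the vertex deletion scheme of~\cite{ABKS,LPRS}.

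\subsection*{The Erd\H{o}s--Rothschild problem and related work}
The original question of Erd\H{o}s and Rothschild~\cite{Erd} concerns colorings of graphs with no monochromatic clique. For two colors and triangles it was answered by Yuster~\cite{Yus}, and for two or three colors and all cliques by Alon, Balogh, Keevash and Sudakov~\cite{ABKS}. Lefmann, Person, R\"odl and Schacht~\cite{LPRS} treated monochromatic Fano planes, where $B_n$ is optimal for two and three colors but not for more. Other forbidden color patterns were introduced in~\cite{Bal,BHS}, and a general framework for cliques is given in~\cite{GPPS}.

Bastos, Benevides and Han~\cite{BBH} and Balogh and Li~\cite{BL} proved that almost all $r$-colorings of $K_n$ with no rainbow triangle use two colors. This is the graph counterpart of the count in Theorem~\ref{thm:main}(b). Colorings of random graphs with no rainbow copy of a given graph are studied in~\cite{CLZ}. Finally, maximizing the sum of the list sizes instead of their product gives the multicolor Tur\'an problem of Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV}. See~\cite{CGZ} for recent results on its hypergraph version.

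\section{Notation and Tools}

From now on $r\geq7$ is fixed, and constants in $O(\cdot)$ may depend on $r$. We identify a hypergraph with its edge set and abbreviate $\{x,y,z\}$ to $xyz$. The \emph{link} of a vertex $v$ in $H$ is the graph $H_v=\{xy\colon vxy\in H\}$. A coloring of $H$ induces a coloring of each link.

We use two descriptions of the Fano plane. Given a triple $uvw$ and a disjoint $4$-set, assign the three perfect matchings of the $4$-set bijectively to $u,v,w$, and extend each of the six pairs by its assigned vertex. Together with $uvw$, these six triples form a copy of $F$. Every copy through $uvw$ arises in this way, so a triple lies in $6\binom{n-3}4\leq n^4/4$ copies of $F$ in $K_n^{(3)}$. Alternatively, for seven distinct vertices $v,y_1,z_1,y_2,z_2,y_3,z_3$, the three triples $vy_iz_i$ form a copy of $F$ together with
\begin{equation}\label{eq:completion}
y_1y_2y_3,\qquad y_1z_2z_3,\qquad z_1y_2z_3,\qquad z_1z_2y_3.
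\end{equation}
We call the set of triples~\eqref{eq:completion} a \emph{completion} of the pairs $y_1z_1,y_2z_2,y_3z_3$.

We need the stability theorem for $F$ and the hypergraph removal lemma.

\begin{theorem}[\cite{FS,KS}]\label{thm:KS}
For every $\xi>0$ there is $\eps>0$ such that, for large $n$, every $F$-free $3$-graph with $n$ vertices and at least $(\frac34-\eps)\binom n3$ edges has a partition of its vertices into two classes with at most $\xi n^3$ edges inside the classes.\qed
\end{theorem}

\begin{theorem}[\cite{Gow,RS}]\label{thm:removal}
For every $\xi>0$ there is $\eps>0$ such that, for large $n$, every $n$-vertex $3$-graph with at most $\eps n^7$ copies of $F$ can be made $F$-free by deleting at most $\xi n^3$ edges.\qed
\end{theorem}

In Theorem~\ref{thm:KS} the number of edges forces the partition to be almost balanced and almost all crossing triples to be edges. So the two theorems combine as follows.

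\begin{corollary}\label{cor:KS}
For every $\xi>0$ there is $\eps>0$ such that, for large $n$, every $n$-vertex $3$-graph with at least $(\frac34-\eps)\binom n3$ edges and at most $\eps n^7$ copies of $F$ is $\xi n^3$-close to a copy of $B_n$.\qed
\end{corollary}

\subsection{The container theorem}
Hypergraph containers are due to Balogh, Morris and Samotij~\cite{BMS} and to Saxton and Thomason~\cite{ST}. Let $\Delta_j(\HH)$ denote the largest number of edges of a hypergraph $\HH$ that contain a common set of $j$ vertices. We use the following form of~\cite[Corollary~3.6]{ST}.

\begin{theorem}\label{thm:ST}
For all $\ell\geq2$ and $\eps>0$ there is $c>0$ with the following property. Let $\HH$ be an $\ell$-uniform hypergraph with average degree $d>0$, and let $0<\tau<c$ satisfy $\Delta_j(\HH)\leq c\tau^{j-1}d$ for $2\leq j\leq\ell$. Then there is a family $\CC$ of subsets of $V(\HH)$ such that
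\begin{itemize}
\item[(i)] each independent set of $\HH$ lies in a member of $\CC$;
\item[(ii)] each member of $\CC$ spans at most $\eps|\HH|$ edges;
\item[(iii)] $\ln|\CC|\leq c^{-1}|V(\HH)|\,\tau\ln(1/\tau)$.\qed
\end{itemize}
\end{theorem}

\subsection{Containers for colorings}
We use the language of templates, as in~\cite{BL,FOU,HHMS}.

\begin{definition}[Templates and rainbow copies]
A \emph{template} on a set $V$ is a function $L\colon\binom V3\to2^{[r]}$. The \emph{weight} of a triple $e$ is $|L(e)|$. A coloring of a $3$-graph on $V$ \emph{belongs to} $L$ if every edge $e$ has its color in $L(e)$. A copy of $F$ in $\binom V3$ is \emph{rainbow in} $L$ if its edges can be given seven distinct colors from their lists.
\end{definition}

\begin{fact}\label{fact:greedy}
If a copy of $F$ is not rainbow in $L$, then for some $0\leq s\leq6$ it has $s+1$ edges of weight at most $s$.
\end{fact}

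\begin{proof}
Otherwise the $i$th smallest weight is at least $i$ for every $i$, and the edges can be colored greedily in order of increasing weight.
\end{proof}

\begin{theorem}\label{thm:containers}
For every $\gamma>0$ and large $n$ there is a family of $\ee^{o(n^3)}$ templates on $[n]$, each with at most $\gamma n^7$ rainbow copies of $F$, such that every admissible coloring of every $3$-graph on $[n]$ belongs to one of them.
\end{theorem}

\begin{proof}
Let $\HH$ be the $7$-uniform hypergraph on $\binom{[n]}3\times[r]$ whose edges are the sets $\{(e_i,c_i)\colon i\in[7]\}$ in which the $e_i$ form a copy of $F$ and the $c_i$ are distinct. Subsets of $V(\HH)$ correspond to templates, and admissible colorings give independent sets. All degrees in $\HH$ are equal to some $d=\Theta(n^4)$. Two edges of $F$ span five vertices, so $\Delta_j(\HH)=O(n^2)$ for $j\geq2$. With $\tau=n^{-1/4}$ we have $\tau^{j-1}d=\Omega(n^{5/2})$ for $j\leq7$. Since $|\HH|\leq r^7n^7$, Theorem~\ref{thm:ST} with $\eps=\gamma/r^7$ gives the required family.
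\end{proof}

\subsection{The cost of a template}
Call a triple \emph{poor} if its weight is at most $1$, \emph{medium} if its weight is between $2$ and $6$, and \emph{rich} otherwise. A triple $e$ of weight $s$ has \emph{cost} $\kappa(e)=\kappa_s$, where
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
s&\leq1&2&3&4&5&6&\geq7\\ \hline
\kappa_s&4&14/5&2&5/3&5/4&1&0
\end{array}
\]
The cost $\kappa(T)$ of a set $T$ of triples is the sum of the costs of its members. The values are chosen so that
\begin{equation}\label{eq:log}
\ln s\leq(4-\kappa_s)\frac{\ln6}{3}\qquad\text{for }2\leq s\leq6.
\end{equation}
This is an equality for $s=6$. For $s=2,3,4,5$ it says that $2^5\leq6^2$, $3^3\leq6^2$, $4^9\leq6^7$ and $5^{12}\leq6^{11}$.

\begin{theorem}\label{thm:cost}
In a template on $n$ vertices with no rainbow copy of $F$, the total cost of all triples is at least $\binom n3-2n^2$.
\end{theorem}

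The main term is attained when all triples have the same list of six colors. It is also attained when the edges of $B_n$ have full lists and all other lists are empty. For templates with only full and empty lists, Theorem~\ref{thm:cost} is the theorem of de Caen and F\"uredi.

\section{Proof of Theorem~\ref{thm:cost}}

The proof rests on the following statement about eight vertices.

\begin{lemma}\label{lem:eight}
In a template, let $Q$ be a set of four vertices and let $x_1,\dots,x_4$ be four further vertices. Put
\[
T_1=\binom Q3\qquad\text{and}\qquad T_j=\{ax_ix_j\colon a\in Q,\ i<j\}\quad\text{for }j=2,3,4.
\]
If $\kappa(T_j)<|T_j|$ for all $j\in[4]$, then the template has a rainbow copy of $F$.
\end{lemma}

\begin{proof}
The sets $T_j$ have sizes $4,4,8,12$. We arrange their $28$ triples in a $4\times4$ array with rows indexed by $Q$. In one column, called \emph{special}, the cell in row $a$ consists of the single triple $Q\setminus\{a\}$. The other columns are indexed by the three perfect matchings of $\{x_1,\dots,x_4\}$. The cell in row $a$ of such a column consists of the two triples obtained by adding $a$ to a pair of the matching.

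A \emph{diagonal} is a set of four cells in distinct rows and columns. We identify a set of cells with the set of triples in them, so every diagonal is a copy of $F$. Any cells in distinct rows and columns lie on a common diagonal, and the complement of a diagonal splits into three diagonals. The \emph{minor} of a cell is the $3\times3$ array left after deleting its row and column. In a minor, the complement of a diagonal splits into two diagonals.

Suppose that no diagonal is rainbow. Call a cell \emph{blocked} if it contains a poor triple, and call a diagonal \emph{free} if it has no blocked cell. By Fact~\ref{fact:greedy}, in each free diagonal we can fix an \emph{obstruction}: a set of $s+1$ triples of weight at most $s$. Its \emph{type} $s$ satisfies $2\leq s\leq6$. The following table gives lower bounds for the cost of an obstruction after none, one or two of its triples are discarded.
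\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
s&2&3&4&5&6\\ \hline
(s+1)\kappa_s&42/5&8&25/3&15/2&7\\
s\kappa_s&28/5&6&20/3&25/4&6\\
(s-1)\kappa_s&14/5&4&5&5&5
\end{array}
\end{equation}
If a free diagonal $P$ has $q$ rich triples, then its obstruction has type $s\leq6-q$. Hence
\begin{equation}\label{eq:diag}
q\leq4\qquad\text{and}\qquad\kappa(P)\geq7+\tfrac12\min\{q,2\}.
\end{equation}

Let $z_j$ be the number of poor triples in $T_j$, and let $z=z_1+\dots+z_4$. Since $4z_j<|T_j|$, we have $z_1=z_2=0$, $z_3\leq1$ and $z_4\leq2$. So $z\leq3$, and no cell of the special column is blocked. The medium triples of $T_j$ have total cost less than the integer $|T_j|-4z_j$, which we call the \emph{budget} of $T_j$. Each of them costs at least $1$, so their number is at most the budget minus one. Writing $K$ for the total cost of the medium triples in the array, we obtain
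\begin{equation}\label{eq:budget}
K<28-4z,\qquad\text{and at most $24-4z$ triples are medium.}
\end{equation}
We now exclude all values of $z$.

\begin{claim}\label{cl:line}
Some row or column contains two blocked cells. In particular, $z\geq2$.
\end{claim}

\begin{proof}
If $z=0$, then the array splits into four free diagonals and $K\geq28$, contrary to~\eqref{eq:budget}. If $z\geq2$ and the blocked cells lie in distinct rows and columns, then there are three disjoint free diagonals and $K\geq21$, again contrary to~\eqref{eq:budget}.

Let $z=1$, and let $S$ be the minor of the blocked cell. Take any diagonal $P$ through the blocked cell, and split its complement into free diagonals $P_1,P_2,P_3$. The whole array costs less than $28$, so $\kappa(P)<7$. The poor triple costs $4$, so $P$ has at most two medium triples. Thus at least three of the five triples in $P\cap S$ are rich. As $P$ was arbitrary, this holds for every diagonal of $S$.

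The set $S\setminus P$ consists of two diagonals of $S$, so $P_1,P_2,P_3$ together have at least six rich triples. Each has at most four. Hence either two of them have at least two rich triples, or the numbers are $4,1,1$. In both cases~\eqref{eq:diag} gives $\sum_i\kappa(P_i)\geq23$. Therefore $\kappa(P)<5$, and $P$ has no medium triple. It follows that all triples of $S$ are rich. Each $P_i$ has two cells in $S$, so $\kappa(P_i)\geq8$ and $K\geq24$. This contradicts~\eqref{eq:budget}.
\end{proof}

Call an unblocked cell $Y$ a \emph{pivot} if its minor has no blocked cell. Given a pivot $Y$, we split its minor into three diagonals $R_1,R_2,R_3$, which yields free diagonals $P_i=Y\cup R_i$ of the array. As $Y$ has at most two triples, the following can be read off from~\eqref{eq:table}.
\begin{itemize}
\item[(P1)] We have $\kappa(R_i)\geq14/5$. If $\kappa(R_i)<5$, then $Y$ has two triples, both lie in the obstruction of $P_i$, and this obstruction has type $2$ or $3$. If $\kappa(R_i)<4$, then it has type~$2$.
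\item[(P2)] If $Y$ is a single triple, then $\kappa(R_i)\geq28/5$. If moreover $\kappa(R_i)<6$, then this triple and two triples of $R_i$ have weight $2$.
\end{itemize}

\begin{claim}\label{cl:two}
We have $z\neq2$.
\end{claim}

\begin{proof}
Suppose that $z=2$. Then $K<20$ and at most $16$ triples are medium. The budgets are $4,4,4,8$ in some order. Since $2\kappa_2>4$ and $3\kappa_2>8$, at most five triples have weight $2$. We will find seven. By Claim~\ref{cl:line} there are exactly two blocked cells, and they share a row or a column.

Suppose that they share a row. The cell $Y$ of this row in the special column is a pivot. It consists of one triple $e$, and
\begin{equation}\label{eq:row}
\kappa(e)+\kappa(R_1)+\kappa(R_2)+\kappa(R_3)<20.
\end{equation}
Let $q_i$ be the number of rich triples in $P_i$. At least three of the $19$ triples counted in~\eqref{eq:row} are rich, so $q_1+q_2+q_3\geq3$. By~\eqref{eq:diag} and~\eqref{eq:row},
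\[
22\leq\kappa(P_1)+\kappa(P_2)+\kappa(P_3)<20+2\kappa(e).
\]
Hence $e$ has weight at most $5$.

If $e$ has weight $4$ or $5$, then $\kappa(R_i)\geq6+q_i/4$ for each $i$. Indeed, an obstruction of type at most $3$ avoids $e$ and gives $\kappa(R_i)\geq8$, while $q_i\leq 4$. Obstructions of types $4,5,6$ give $\kappa(R_i)\geq20/3,\,25/4,\,6$ and $q_i\leq2,1,0$, respectively. The left side of~\eqref{eq:row} is then at least $5/4+18+3/4=20$, which is impossible.

So $\kappa(e)\geq2$, and some $R_i$ costs less than $6$. By (P2), $e$ has weight $2$. Now~\eqref{eq:row} and (P2) show that every $R_i$ costs less than $20-14/5-2\cdot28/5=6$. Thus every $R_i$ has two triples of weight $2$, which together with $e$ makes seven.

Suppose next that the blocked cells share a column. Let $Y$ and $Y'$ be the other two cells of this column, with $\kappa(Y)\leq\kappa(Y')$. Each has two triples. The cell $Y$ is a pivot and its minor avoids $Y'$, so
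\begin{equation}\label{eq:col}
2\kappa(Y)+\kappa(R_1)+\kappa(R_2)+\kappa(R_3)<20.
\end{equation}
One of the $17$ triples in $Y\cup R_1\cup R_2\cup R_3$ is rich. Say it lies in $P_3$, so that the obstruction of $P_3$ has type at most $5$. By~\eqref{eq:col}, $\kappa(R_3)<20-\kappa(P_1)-\kappa(P_2)\leq6$. So by~\eqref{eq:table} this obstruction either contains both triples of $Y$, or has type $2$ and contains one of them. Either way $\kappa(Y)\geq5/2$.

Now~\eqref{eq:col} shows that some $R_i$ costs less than $5$, and (P1) gives $\kappa(Y)\geq4$. By~\eqref{eq:col} again, some $R_i$ costs less than $4$, so both triples of $Y$ have weight $2$. The same holds for $Y'$, which is unblocked and costs at least as much. Finally, every $R_i$ costs less than $20-2\cdot28/5-2\cdot14/5<4$, and so contains a triple of weight $2$. Again we have seven such triples.
\end{proof}

\begin{claim}\label{cl:three}
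We have $z\neq3$.
\end{claim}

\begin{proof}
Suppose that $z=3$. Then $K<16$ and at most $12$ triples are medium. All four budgets equal $4$, so at most four triples have weight $2$ or $3$.

Assume first that there is a pivot $Y$. If two of the $R_i$ cost at least $5$, then together with the diagonal through the third they give $K\geq17$. So we may assume that $R_1$ and $R_2$ cost less than $5$. By (P1), the obstructions of $P_1$ and $P_2$ have type $2$ or $3$ and share exactly the two triples of $Y$. Their union has at most four triples, so both have type $2$. This accounts for four triples of weight $2$, and $R_3$ has no triple of weight at most $3$. By (P1), $\kappa(R_3)\geq5$. Hence $K\geq4\cdot14/5+5>16$, a contradiction.

Assume now that there is no pivot. By Claim~\ref{cl:line}, some line (row or column) contains two blocked cells. There is a third blocked cell off this line, since otherwise an unblocked cell of the line is a pivot. The perpendicular line through the third cell meets the first line in a blocked cell, since otherwise their common cell is a pivot. So we can number the rows and columns in such a way that the blocked cells are $(1,1)$, $(1,2)$ and $(2,1)$.

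The diagonals
\[
\{(1,3),(2,4),(3,1),(4,2)\}\qquad\text{and}\qquad\{(1,4),(2,3),(3,2),(4,1)\}
\]
are free and disjoint. At least two of their $14$ triples are rich, so by~\eqref{eq:diag} they cost at least $15$ together. As $K<16$, no other triple is medium. In particular, all triples in the cells $(2,2)$, $(3,3)$ and $(4,4)$ are rich. By~\eqref{eq:diag}, each of the free diagonals
\[
\{(1,3),(2,2),(3,1),(4,4)\}\qquad\text{and}\qquad\{(1,4),(2,2),(3,3),(4,1)\}
\]
then costs at least $8$. They share only the cell $(2,2)$, which costs $0$. Hence $K\geq16$, a contradiction.
\end{proof}

Claims~\ref{cl:line}, \ref{cl:two} and~\ref{cl:three} contradict $z\leq3$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
We use induction on $n$. For $n\leq3$ the bound is not positive, so let $n\geq4$. If the triples inside every $4$-set cost at least $4$ in total, then the average cost of a triple is at least $1$ and we are done. Otherwise fix a $4$-set $Q$ with $\kappa\big(\binom Q3\big)<4$. Let $U$ be the set of the other $t=n-4$ vertices, and for distinct $x,y\in U$ put
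\[
W(xy)=\sum_{a\in Q}\kappa(axy).
\]
Call a sequence $x_1,\dots,x_m$ of distinct vertices of $U$ \emph{cheap} if $\sum_{i<j}W(x_ix_j)<4(j-1)$ for $2\leq j\leq m$. A single vertex is a cheap sequence, and by Lemma~\ref{lem:eight} a cheap sequence has at most three terms. Starting with $U$, repeat the following until no vertex remains.

\smallskip
\noindent\textbf{Operation.} Among the remaining vertices choose a cheap sequence $x_1,\dots,x_m$ of maximum length, and delete its vertices.
\smallskip

By maximality, every vertex $y$ that survives this step satisfies $\sum_{i\leq m}W(x_iy)\geq4m$. So $W$ is at least $4$ on average over the pairs whose ends are deleted at different steps. Since $\binom m2\leq m$ for $m\leq3$, there are at most $t$ other pairs. Therefore the triples meeting $Q$ have total cost at least
\[
\sum_{xy\subset U}W(xy)\geq4\binom t2-4t.
\]
We have $\binom n3=\binom t3+4\binom t2+6t+4$. By the induction hypothesis for $U$, the total cost is at least
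\[
\binom t3-2t^2+4\binom t2-4t=\binom n3-2t^2-10t-4\geq\binom n3-2n^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}

We first extend Theorem~\ref{thm:cost} to templates with few rainbow copies.

\begin{lemma}\label{lem:robust}
For every $\eps\in(0,1)$ there is $\gamma>0$ such that, for large $n$, every template on $n$ vertices with at most $\gamma n^7$ rainbow copies of $F$ has total cost at least $(1-\eps)\binom n3$.
\end{lemma}

\begin{proof}
Choose $m$ with $2m^2\leq\frac\eps2\binom m3$, and let $\gamma=\eps/(2m^7)$. A uniformly random set of $m$ vertices contains a rainbow copy with probability at most $\gamma n^7(m/n)^7=\eps/2$. By Theorem~\ref{thm:cost}, the expected average cost of its triples is at least $(1-\eps/2)^2\geq1-\eps$. This expectation is the average cost of all triples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\xi=\delta/1000$, and let $\eps>0$ be sufficiently small in terms of $\xi$ and $r$. Take $\gamma\leq\eps$ as in Lemma~\ref{lem:robust}, let $\sigma=\eps/7$, and let $n$ be large. Put
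\[
N=\binom n3,\qquad\alpha=\frac{\ln6}3,\qquad\beta=\frac{\ln r}4,\qquad\theta=\max\{\alpha,\beta\}.
\]
For $r\leq10$ we have $\alpha>\beta$ and $\ee^{3\theta N}=6^N$. For $r\geq11$ we have $\beta>\alpha$ and $\ee^{3\theta N}\leq r^{b(n)}$, because $b(n)\geq3N/4$.

Take the templates of Theorem~\ref{thm:containers}, and in each of them empty the lists of all triples outside $H$. Every admissible coloring of $H$ still belongs to one of them. At most
\[
\pi(L)=\prod_e\max\{1,|L(e)|\}
\]
colorings of $H$ belong to a template $L$. Call $L$ \emph{large} if $\ln\pi(L)\geq(3\theta-\eps)N$. The templates that are not large account for at most
\begin{equation}\label{eq:small}
\ee^{o(n^3)}\ee^{(3\theta-\eps)N}<\ee^{-\sigma n^3}\ee^{3\theta N}
\end{equation}
colorings.

Let $L$ be a large template, and let $M$ and $R$ be its sets of medium and rich triples. Lemma~\ref{lem:robust} gives $\sum_e(4-\kappa(e))\leq(3+\eps)N$, and $4-\kappa(e)\geq1$ for $e\in M\cup R$. So by~\eqref{eq:log},
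\begin{align*}
\ln\pi(L)&\leq\alpha\sum_{e\in M}(4-\kappa(e))+\beta\sum_{e\in R}(4-\kappa(e))\\
&\leq\theta(3+\eps)N-(\theta-\alpha)|M|-(\theta-\beta)|R|.
\end{align*}
As $L$ is large, it follows that
\begin{equation}\label{eq:slack}
(\theta-\alpha)|M|+(\theta-\beta)|R|\leq(1+\theta)\eps N.
\end{equation}

\begin{claim}\label{cl:a}
If $r\geq11$ and there is a large template $L$, then $H$ is $\delta n^3$-close to a copy of $B_n$.
\end{claim}

\begin{proof}
By~\eqref{eq:slack}, $|M|=O(\eps N)$. Since $\ln\pi(L)\leq4\beta(|M|+|R|)$, we get $|R|\geq(3/4-O(\eps))N$. Every copy of $F$ in $R$ is rainbow, so there are at most $\gamma n^7$ of them. By Corollary~\ref{cor:KS}, $R$ is $\xi n^3$-close to a copy of $B_n$, with classes $V_1,V_2$ say. As $R\subset H$, at most $\xi n^3$ crossing triples are missing from $H$.

Let $I$ be the set of edges of $H$ inside a class. Their lists are not empty: we may discard at the outset every template to which no coloring of $H$ belongs. Each $e\in I$ and each $4$-set in the other class span a copy of $F$ consisting of $e$ and six crossing triples. This gives at least $|I|\binom{\lfloor n/2\rfloor}4\geq|I|n^4/400$ distinct copies. Such a copy is rainbow if its six crossing triples are rich. Hence
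\[
|I|\,\frac{n^4}{400}\leq\gamma n^7+\xi n^3\cdot\frac{n^4}4,
\]
so $|I|\leq500\xi n^3$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:b}
If $r\leq10$ and $L$ is large, then there is a set $C$ of six colors with $L(e)=C$ for all but at most $\delta n^3$ triples $e$.
\end{claim}

\begin{proof}
By~\eqref{eq:slack}, $|R|=O(\eps N)$. If $m$ triples have weight at most $5$, then
\[
N\ln6-\eps N\leq\ln\pi(L)\leq N\ln6+|R|\ln(r/6)-m\ln(6/5).
\]
So all but $O(\eps N)$ triples have weight $6$.

By Hall's theorem, a copy of $F$ whose lists all have size $6$ is rainbow unless these lists are all equal. Thus a uniformly random copy of $F$ has seven equal lists with probability $1-O(\eps)$. By symmetry, a uniformly random pair of triples with exactly one common vertex has equal lists with probability $1-O(\eps)$.

Now choose two disjoint triples $e,e'$ at random, and then a random triple that meets each of them in exactly one vertex. Applying the last observation twice, we get $L(e)=L(e')$ with probability $1-O(\eps)$. Two independent random triples are disjoint with probability $1-o(1)$, so the same estimate holds for them. Hence one list $C$ occurs on a proportion $1-O(\eps)$ of all triples, and necessarily $|C|=6$.
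\end{proof}

Under the hypothesis of (a), inequality~\eqref{eq:small} shows that some coloring of $H$ belongs to a large template, and Claim~\ref{cl:a} applies. Part (b) follows from~\eqref{eq:small} and Claim~\ref{cl:b}, since every triple with a non-empty list is an edge of $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We need two simple packing lemmas.

\begin{lemma}\label{lem:pasch}
Let $\eta>0$ and let $n$ be large. Let $G_1,G_2,G_3$ be graphs on $[n]$ with at least $\eta n^2$ edges each, and let $M$ be a set of at most $\eta^3n^3/20$ triples. Then there are at least $\eta^3n^3/20$ pairwise edge-disjoint completions that avoid $M$, each of them a completion of three pairs taken from $G_1,G_2,G_3$, respectively.
\end{lemma}

\begin{proof}
There are at least $(2\eta n^2)^3-O(n^5)\geq6\eta^3n^6$ tuples $(y_1,z_1,y_2,z_2,y_3,z_3)$ of distinct vertices with $y_iz_i\in G_i$. A given triple occurs in~\eqref{eq:completion} for at most $24n^3$ tuples. So a maximal family of $t$ such completions satisfies $24n^3(|M|+4t)\geq6\eta^3n^6$, which gives $t\geq\eta^3n^3/20$.
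\end{proof}

\begin{lemma}\label{lem:k4}
Let $n$ be large and $n/3\leq m\leq n$. A graph on $m$ vertices with at most $n^2/1000$ non-adjacent pairs has at least $n^2/400$ edge-disjoint copies of $K_4$.
\end{lemma}

\begin{proof}
By Tur\'an's theorem, deleting a maximal family of $t$ edge-disjoint copies leaves at most $m^2/3$ edges. So $6t\geq\binom m2-m^2/3-n^2/1000\geq n^2/54-n/2-n^2/1000\geq6n^2/400$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that we may assume $r\geq7$. Let $\Phi(n)=r^{b(n)}$ if $r\geq11$ and $\Phi(n)=6^{\binom n3}$ if $r\leq10$, and put $f(n)=\rho_r(n)/\Phi(n)$. Call an admissible coloring of $H$ \emph{exceptional} if either $r\geq11$ and $H$ is not bipartite, or $r\leq10$ and the coloring uses at least seven colors. We will find $\eta>0$ such that, for large $n$, every $n$-vertex $3$-graph has at most
\begin{equation}\label{eq:rec}
\ee^{-\eta n^2}\big(1+f(n-1)+f(n-3)\big)\Phi(n)
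\end{equation}
exceptional colorings.

Let $\nu=r^{-6}/400$. Choose $0<\eta<1/r$ and then $0<\delta<1$ so small that
\begin{equation}\label{eq:const}
\lambda:=r\eta\ln(\ee/\eta)\leq\frac\nu{10}\qquad\text{and}\qquad\delta\big(\ln(\ee r/\delta)+2\big)\leq\frac{\eta^3}{20r^4}.
\end{equation}
Then $\eta\leq r\eta\ln r\leq\lambda$, $3(r+1)\eta\leq1/1000$ and $\delta\leq\eta^3/20$. Let $\sigma$ be given by Theorem~\ref{thm:stab} for this $\delta$, and let $H$ be a $3$-graph on $n$ vertices, where $n$ is large.

A color is \emph{frequent} in a colored graph if it appears on at least $\eta n^2$ edges. There are at most $(\ee/\eta)^{\eta n^2}=\ee^{\lambda n^2/r}$ sets of fewer than $\eta n^2$ pairs of vertices. So a graph $G$ on $V(H)$ has at most
\begin{equation}\label{eq:freq}
\ee^{\lambda n^2}\max\{1,|D|\}^{|G|}
\end{equation}
colorings whose set of frequent colors is a given set $D$.

\begin{claim}
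The bound~\eqref{eq:rec} holds for $r\geq11$.
\end{claim}

\begin{proof}
We may assume that $H$ is not bipartite and that $\rho_r(H)\geq\ee^{-\sigma n^3}\Phi(n)$. By Theorem~\ref{thm:stab}(a), $H$ is $\delta n^3$-close to a copy of $B_n$ with classes $V_1,V_2$. Split each link $H_v$ into the graphs $H_v^1$ and $H_v^2$ inside $V_1$ and $V_2$, and the graph $H_v^3$ between the classes. The first two have at most $n^2/8$ edges each, and the third has at most $n^2/4$. Note that $b(n)-b(n-j)=3jn^2/8+O(n)$ for $j\in\{1,3\}$.

\smallskip
\noindent\emph{Case 1: some vertex $v$ has $|H_v|\leq(3/8-\eta)n^2$.} Then
\[
\rho_r(H)\leq r^{|H_v|}\rho_r(n-1)\leq r^{-\eta n^2+O(n)}f(n-1)\Phi(n),
\]
which is at most~\eqref{eq:rec}.

\smallskip
\noindent\emph{Case 2: some vertex $v$ has $|H_v^1|,|H_v^2|\geq r\eta n^2$.} For a coloring of $H_v$, let $D_i$ be the set of colors that are frequent in $H_v^i$. Then $D_1$ and $D_2$ are not empty. Call the coloring \emph{dangerous} if there are distinct colors $c_1\in D_1$, $c_2\in D_2$ and $c_3\in D_1\cup D_2\cup D_3$.

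Fix a dangerous coloring. Let $G_1$, $G_2$ and $G_3$ be the color classes of $c_1$ in $H_v^1$, of $c_2$ in $H_v^2$ and of $c_3$ in $H_v$. Their completions consist of crossing triples that avoid $v$. Apply Lemma~\ref{lem:pasch}, with $M$ the set of crossing triples missing from $H$. We obtain at least $\eta^3n^3/20$ edge-disjoint completions in $H-v$. For each of them, at least one of its $r^4$ colorings creates a rainbow $F$. By~\eqref{eq:const}, the number of admissible colorings of $H$ that are dangerous on $H_v$ is therefore at most
\[
r^{b(n)+\delta n^3}(1-r^{-4})^{\eta^3n^3/20}\leq\ee^{-\delta n^3}\Phi(n).
\]

If a coloring of $H_v$ is not dangerous, then either $D_1=D_2$ is a singleton or $|D_1\cup D_2\cup D_3|=2$. Apply~\eqref{eq:freq} to the three parts of the link, and use $2^{n^2/2}\leq r^{n^2/4}$. This shows that there are at most $8^r\ee^{3\lambda n^2}r^{n^2/4}$ such colorings. Each has at most $\rho_r(n-1)$ admissible extensions. Hence
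\[
\rho_r(H)\leq\ee^{-\delta n^3}\Phi(n)+\ee^{3\lambda n^2}r^{-n^2/8+O(n)}f(n-1)\Phi(n),
\]
which is at most~\eqref{eq:rec}.

\smallskip
\noindent\emph{Case 3: neither of the above holds.} Every vertex $x$ has $|H_x^1|<r\eta n^2$ or $|H_x^2|<r\eta n^2$. As $H$ is not bipartite, the same alternative holds for all vertices of some edge $uvw$. By symmetry, assume that it is the first. Since Case~1 does not apply, each $x\in\{u,v,w\}$ satisfies
\[
|H_x|\leq(3/8+r\eta)n^2\qquad\text{and}\qquad|H_x^2|\geq\big(1/8-(r+1)\eta\big)n^2.
\]
So all but at most $n^2/1000$ pairs in $V_2\setminus\{u,v,w\}$ lie in $H_u\cap H_v\cap H_w$. By Lemma~\ref{lem:k4}, these pairs contain at least $n^2/400$ edge-disjoint copies of $K_4$.

Each of these copies yields six edges of $H$ that form a copy of $F$ with $uvw$, and these sets of six edges are pairwise disjoint. Once $uvw$ is colored, at least one of the $r^6$ colorings of each set is forbidden. Therefore
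\[
\rho_r(H)\leq r^{(9/8+3r\eta)n^2}(1-r^{-6})^{n^2/400}\rho_r(n-3)\leq\ee^{(3\lambda-\nu)n^2+O(n)}f(n-3)\Phi(n),
\]
which is at most~\eqref{eq:rec}.
\end{proof}

\begin{claim}
The bound~\eqref{eq:rec} holds for $7\leq r\leq10$.
\end{claim}

\begin{proof}
Fix a set $C$ of six colors. For a coloring of $H$, let $M$ be the set of triples that are missing from $H$ or have a color outside $C$. We count the exceptional colorings with $|M|\leq\delta n^3$. Let $D_v$ be the set of colors that are frequent in $H_v$. Call $v$ \emph{dangerous} if $|D_v|\geq3$ and $D_v\not\subset C$.

First consider the colorings with a dangerous vertex $v$. Choose $v$, the coloring of $H_v$, the set $M$ and the colors on $M\cap H$. There are at most $nr^{n^2}(\ee r/\delta)^{\delta n^3}$ choices, and all remaining edges take colors from $C$. Pick three distinct colors in $D_v$, at least one of them outside $C$. Applied to their color classes in $H_v$, Lemma~\ref{lem:pasch} gives at least $\eta^3n^3/20$ edge-disjoint completions among the remaining edges. At least four colors of $C$ were not picked, so each completion has a coloring from $C$ that creates a rainbow $F$. By~\eqref{eq:const}, the number of these colorings is at most
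\[
nr^{n^2}(\ee r/\delta)^{\delta n^3}(1-6^{-4})^{\eta^3n^3/20}\,6^{\binom n3}\leq\ee^{-\delta n^3}\Phi(n).
\]

Now consider the exceptional colorings with no dangerous vertex. Some edge $uvw$ has a color outside $C$. Fix this edge, and let $m=\binom n3-\binom{n-3}3=3n^2/2+O(n)$ be the number of triples that meet it. We show that the edges meeting $uvw$ can be colored in at most
\begin{equation}\label{eq:local}
6^m\ee^{(3\lambda-\nu)n^2+O(n)}
\end{equation}
ways. Each $x\in\{u,v,w\}$ has $|D_x|\leq2$ or $D_x\subset C$. By~\eqref{eq:freq}, the number of ways with $|D_x|\leq2$ for some $x$ is at most $8^r\ee^{3\lambda n^2}(2\cdot6\cdot6)^{n^2/2}$, which is within~\eqref{eq:local}.

It remains to treat the case $D_u,D_v,D_w\subset C$. There are at most $\ee^{3\lambda n^2}$ ways to choose the edges meeting $uvw$ that have a color outside $C$, together with their colors. Given this choice, let $J$ be the graph of pairs $yz$ in $V(H)\setminus\{u,v,w\}$ such that $uyz$, $vyz$ and $wyz$ are all edges still to be colored from $C$. If $J$ has more than $n^2/1000$ non-adjacent pairs, then at most $m-n^2/1000$ edges remain, and they have at most $6^m\ee^{-\nu n^2}$ colorings. Otherwise, Lemma~\ref{lem:k4} gives at least $n^2/400$ disjoint sets of six remaining edges, each forming a copy of $F$ with $uvw$. None of these sets may receive all six colors of $C$. So there are at most $6^m(1-6^{-6})^{n^2/400}\leq6^m\ee^{-\nu n^2}$ colorings. This proves~\eqref{eq:local}.

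The edges disjoint from $uvw$ have at most $\rho_r(n-3)=f(n-3)\,6^{-m}\Phi(n)$ admissible colorings. We sum over the choices of $uvw$ and over the $\binom r6\leq210$ choices of $C$, and add the colorings left out by Theorem~\ref{thm:stab}(b). The number of exceptional colorings is then at most
\[
\Big(\ee^{-\sigma n^3}+210\,\ee^{-\delta n^3}+210\,n^3\ee^{(3\lambda-\nu)n^2+O(n)}f(n-3)\Big)\Phi(n),
\]
which is at most~\eqref{eq:rec}.
\end{proof}

Every $n$-vertex $3$-graph has at most $210\,\Phi(n)$ admissible colorings that are not exceptional. So~\eqref{eq:rec} gives
\[
f(n)\leq211+\tfrac14\big(f(n-1)+f(n-3)\big)
\]
for large $n$, and by induction $f$ is bounded. Using~\eqref{eq:rec} once more, every $n$-vertex $3$-graph has $O(\ee^{-\eta n^2})\Phi(n)$ exceptional colorings.

Let $r\geq11$. If $H$ is not bipartite, then $\rho_r(H)=o(r^{b(n)})$. If $H$ is bipartite, then $\rho_r(H)=r^{|H|}\leq r^{b(n)}$, with equality only for $B_n$. This proves (a).

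Let $7\leq r\leq10$. For every $H$ we have
\[
\rho_r(H)\leq\binom r6 6^{|H|}+o\Big(6^{\binom n3}\Big).
\]
Counting the colorings with exactly six colors gives
\[
\rho_r\big(K_n^{(3)}\big)\geq\binom r6\Big(6^{\binom n3}-6\cdot5^{\binom n3}\Big).
\]
Thus $\rho_r(K_n^{(3)})=\big(\binom r6+o(1)\big)6^{\binom n3}$, and every other $3$-graph on $n$ vertices has at most $(1/6+o(1))\rho_r(K_n^{(3)})$ admissible colorings. This proves (b).
\end{proof}

\end{document}
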